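\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\newtheorem*{begthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\newtheorem*{note}{Note}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Tor}{\mathcal{T}}

\begin{document}

\title{L-space Dehn surgery on twisted torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which twisted torus knots $T(p,q;r,s)$ have a non-trivial Dehn surgery that yields an L-space. There is no restriction on the torus knot, on the number $r\le p+q$ of twisted strands, or on the sign or number $s$ of full twists. The answer is an inequality for the number of elements of the semigroup $\langle p,q\rangle$ in a window of $r$ consecutive integers. The proof rests on Dean's description of surface slope surgery by two 2-handle additions, which turns the twisting circle into a connected sum of two simple knots.
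\end{abstract}

\maketitle

\section{Introduction}

A rational homology sphere $Y$ is an \emph{L-space} if $\widehat{HF}(Y;\Z/2)$ has dimension $|H_1(Y)|$, the least possible. A knot in $S^3$ is an \emph{L-space knot} if some positive Dehn surgery on it is an L-space. Ozsv\'ath and Szab\'o introduced these knots in their work on lens space surgeries \cite{os:lens}. Positive torus knots are examples, and so, up to mirror image, are the doubly primitive knots of Berge \cite{berge}.

The \emph{twisted torus knot} $T(p,q;r,s)$ is made by putting $s$ full twists into $r$ adjacent strands of the $(p,q)$ torus knot. Dean used these knots to construct small Seifert-fibered surgeries \cite{dean}, and they account for many of the simplest hyperbolic knots \cite{cdw}. Some of them are Berge knots, while others are not even fibered \cite{ap:fibered}. The problem of deciding which of them are L-space knots goes back to Vafaee \cite{vafaee}.

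Vafaee solved the problem when $q=kp\pm1$, $2\le r<p$ and $s>0$. In that range the knot is an L-space knot exactly when $r=p-1$, or when $r\in\{2,p-2\}$ and $s=1$. Lee and Vafaee treated closed 3-braids \cite{lv}. Motegi found L-space knots in several further families, among them $r=p\pm q$ \cite{motegi}.

There are also two general tools. Greene, Lewallen and Vafaee characterized the $(1,1)$ L-space knots by their diagrams \cite{glv}, but twisted torus knots are not in general $(1,1)$-knots. Baker and Motegi gave conditions under which a twist family contains infinitely many L-space knots \cite{bm}. As far as we know, the problem has remained open for general $(p,q,r,s)$, even when $s$ is positive.

\subsection{Twisted torus knots with L-space surgeries}

In this paper we solve the problem for all values of the parameters. Fix coprime integers $p,q\ge2$ and an integer $r$ with $1\le r\le p+q$. Let $g=(p-1)(q-1)/2$, and let $S=\{ap+bq : a,b\ge0\}$. The \emph{window function} is
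$$f(i)=\#\{n\in S : i-r<n\le i\},\qquad i\in\Z.$$
It equals $0$ for $i<0$, and it equals $r$ for $i\ge 2g+r-1$. For $N\ge 2g+r$ we also use a periodic version,
$$f_N(i+mN)=f(i)+mr,\qquad 0\le i<N,\quad m\in\Z.$$

\begin{begthm}
Let $s$ be any integer.
\begin{enumerate}
\item The knot $T(p,q;r,s)$ is an L-space knot if and only if
$$s\,\bigl(f(i)-f(i+jr)\bigr)\le j+|s|\qquad\text{for all $i\in\Z$ and $j\ge1$.}$$
\item Put $N=2g+r$. If $T(p,q;r,s)$ is non-trivial, then its mirror image is an L-space knot if and only if $N+sr^2<0$ and
$$s\,\bigl(f_N(i)-f_N(i+jr)\bigr)\ge j-|s|\qquad\text{for all $i\in\Z$ and $j\ge1$.}$$
\end{enumerate}
\end{begthm}

Each condition amounts to finitely many inequalities, and small cases can be read off from a list of the elements of $S$. For instance, $T(13,8;2,s)$ is an L-space knot exactly when $|s|\le2$.

The starting point is Dean's observation that surgery at the surface slope splits into a 2-handle addition on each side of the surface. He went on to select the parameters for which one piece is a solid torus and the other is Seifert-fibered. We make no selection. For every $(p,q,r)$, the two pieces cut out of the exterior of the twisting circle are exteriors of simple knots in lens spaces. This is enough to apply the work of J.~Rasmussen and S.~Rasmussen \cite{rr}, who showed how Turaev torsion determines the L-space fillings of a Floer simple manifold.

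Section \ref{s:fs} collects the results that we quote. In Section \ref{s:ttor} we carry out the splitting, and deduce that the Alexander polynomial of the torus knot together with its twisting circle is given by $f$. The theorem is proved in Section \ref{s:class}. Finally, Section \ref{s:ex} gives some consequences. One is that the largest number of twists that produces an L-space knot can be any prescribed positive integer.

\section{Floer Simple Knots}\label{s:fs}

This section fixes terminology and states the known results that we need. All manifolds are oriented, and Floer homology has coefficients in $\Z/2$.

\subsection{The surface slope and simple knots}

Let $K$ be a knot in a closed surface $F$ that separates a 3-manifold into $V$ and $V'$. The curves $F\cap\partial N(K)$ determine the \emph{surface slope} of $K$.

\begin{lem}[{\cite[Lemma 2.1]{dean}}]\label{l:dean}
Surgery on $K$ at the surface slope gives $W\cup_{\tilde F}W'$. Here $W$ and $W'$ are obtained from $V$ and $V'$ by adding a 2-handle along $K$, and $\tilde F$ is $F-N(K)$ capped off with two disks.
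\end{lem}

\begin{dfn}
A knot $c$ in a rational homology sphere $Y$ is \emph{Floer simple} if $\widehat{HFK}(Y,c)$ has dimension $|H_1(Y)|$.
\end{dfn}

The dimension is never less than that of $\widehat{HF}(Y)$, so such a $Y$ is an L-space. Suppose that a knot in a lens space has a doubly pointed Heegaard diagram of genus one in which both curves are straight. The diagram then has just $|H_1|$ generators, and the knot is Floer simple. These are the \emph{simple knots} of \cite{hedden,ras}. A connected sum of Floer simple knots is Floer simple, by the K\"unneth formula \cite{os:rational}.

\subsection{L-space slopes and torsion}

We use the following three facts, due to Ozsv\'ath and Szab\'o.

\begin{enumerate}
\item[(A)] Let $Y_0$, $Y_1$, $Y_2$ be fillings of one manifold along slopes at mutual distance one. If $Y_0$ and $Y_1$ are L-spaces and $|H_1(Y_2)|=|H_1(Y_0)|+|H_1(Y_1)|$, then $Y_2$ is an L-space \cite{os:lens}.
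\item[(B)] A non-trivial L-space knot $J$ has $\tau(J)=g(J)$, and its finite L-space slopes are those that are at least $2g(J)-1$ \cite{os:lens,os:rational}.
\item[(C)] Changing a positive crossing to a negative one does not increase $\tau$. Adding a right-handed full twist to $r$ coherently oriented strands increases $\tau$ by at most $r(r-1)/2$ \cite{os:tau}. (The second statement is Theorem 1.1 of that paper, applied to a disk in the punctured $\overline{\mathbb{CP}}{}^2$ that represents $r$ times a generator.)
\end{enumerate}

Let $X$ be a compact connected 3-manifold with $\partial X$ a torus and $b_1(X)=1$. Let $l$ be its rational longitude, and let $\Ls(X)$ be the set of slopes whose fillings are L-spaces. We write $H_1(X)$ multiplicatively, and write $[\gamma]$ for the image of a class $\gamma\in H_1(\partial X)$. Fix a non-zero homomorphism $\phi\colon H_1(X)\to\Z$.

The Turaev torsion $\Tor(X)$ is a formal sum of elements of $H_1(X)$, and $\phi$ is bounded below on its support. It is defined up to multiplication by $\pm h$ with $h\in H_1(X)$, and we write $\doteq$ for equality up to such a factor.

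Suppose that $X$ is obtained from the exterior of a two-component link in $S^3$ by filling one component, and that the core $h$ of the filling has infinite order in $H_1(X)$. If $\Delta$ is the Alexander polynomial of the link, then \cite[Chapter VII]{turaev}
\begin{equation}\label{e:turaev}
\Tor(X)\doteq\Delta/(1-h).
\end{equation}
The quotient is expanded in powers of whichever of $h^{\pm1}$ has $\phi>0$.

\begin{dfn}
Let $\Sigma\subset H_1(X)$ be the support of $\Tor(X)$. A class $\gamma\in H_1(\partial X)$, primitive or not, is \emph{critical} if $\phi([\gamma])>0$ and $[\gamma]h\notin\Sigma$ for some $h\in\Sigma$. The slope of a critical class is a \emph{critical slope}.
\end{dfn}

\begin{thm}[Rasmussen and Rasmussen \cite{rr}]\label{t:rr}
Let $X$ be as above.
\begin{enumerate}
\item A slope $\mu$ is interior to $\Ls(X)$ if and only if the core of the $\mu$ filling is Floer simple. In this case $(1-[\mu])\Tor(X)$, the Euler characteristic of the knot Floer homology of the core, has exactly one term in each coset of $\langle[\mu]\rangle$, with coefficient $\pm1$.
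\item Suppose that $\Ls(X)$ contains two slopes. If no slope is critical, then $\Ls(X)$ consists of all slopes other than $l$. Otherwise $\Ls(X)$ is a closed interval that misses $l$, whose endpoints are critical and whose interior points are not.
\end{enumerate}
\end{thm}

We will apply part (2) in the following form.

\begin{cor}\label{c:arc}
Suppose that $\Ls(X)$ contains two slopes, and that $\sigma_0\in\Ls(X)$ is not critical. A slope $\sigma\ne l,\sigma_0$ lies in $\Ls(X)$ if and only if the open arc from $\sigma_0$ to $\sigma$ that misses $l$ contains no critical slope.
\end{cor}

\section{Twisted Torus Knots}\label{s:ttor}

In this section we show that the twisting circle of a twisted torus knot becomes Floer simple after surface slope surgery on the torus knot. We then use this to calculate the Alexander polynomial of the link that the two curves form.

\subsection{Definition and basic properties}

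Let $S^3=V\cup_FV'$ be the genus one Heegaard splitting. Identify $F$ with $\R^2/\Z^2$ so that $(0,1)$ is a meridian of $V$ and $(1,0)$ is a meridian of $V'$. The positive torus knot $K=T(p,q)$ is the zero set of the function $F\to\R/\Z$ given by $(u,v)\mapsto qu-pv$.

Choose real numbers $a,b>0$ with $qa+pb=r-\frac12$. Let $I\subset F$ be a straight segment with displacement $(a,-b)$, along which $qu-pv$ runs from $-\frac14$ to $r-\frac34$. It crosses $K$ exactly $r$ times, always in the same direction. It is embedded, because an integer vector $(m,-n)$ with $m,n>0$ has $qm+pn\ge p+q>r-\frac12$.

In a collar $F\times[-1,1]$, let $c$ be the boundary of the disk $I\times[-1,1]$. We call $c$ the \emph{twisting circle}, and orient it so that $\operatorname{lk}(K,c)=r$. It meets $F$ only at the endpoints $z$ and $w$ of $I$. Varying $(a,b)$ moves $c$ by an isotopy in the complement of $K$, through curves that meet $F$ in two points.

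\begin{dfn}
The \emph{twisted torus knot} $K_s=T(p,q;r,s)$ is the image of $K$ after $s$ right-handed full twists along $c$, that is, after $-1/s$ surgery on $c$.
\end{dfn}

This is the knot $T(p,q)+rT(1,s)$ of \cite{dean}. When $r\le p$ it is the closure of the braid $(\sigma_1\cdots\sigma_{p-1})^q(\sigma_1\cdots\sigma_{r-1})^{rs}$.

\medskip\noindent
{\bf Notation.}\quad $Y(N,\sigma)$ is the result of $N$ surgery on $K$ and $\sigma$ surgery on $c$. The exterior of $c$ in $Y(N,\infty)$ is $X_N$. The classes of the meridians of $K$ and $c$ are $t$ and $x$, so the longitudes of $K$ and $c$ represent $x^r$ and $t^r$.

\medskip
For a positive integer $N$ we have $H_1(X_N)=\langle t,x\mid t^Nx^r=1\rangle$, as an abelian group, and the rational longitude of $X_N$ is $r^2/N$. The manifold $Y(N,-1/s)$ is the result of $N+sr^2$ surgery on $K_s$.

\subsection{Surgery at the surface slope}

The surface slope of $K$ in $F$ is $pq$.

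\begin{pro}\label{p:simple}
In $Y(pq,\infty)$, the twisting circle is the connected sum of a simple knot in a lens space of order $p$ and a simple knot in a lens space of order $q$. In particular it is Floer simple.
\end{pro}

\begin{proof}
By Lemma \ref{l:dean} we have $Y(pq,\infty)=W\cup_{\tilde F}W'$. Here $\tilde F$ is a sphere, and $c$ meets it only at $z$ and $w$. So $c$ is a connected sum. One summand is obtained by capping off $W$ with a ball and closing up the arc $c\cap W$ with a trivial arc in the ball. The other comes from $W'$ in the same way.

Consider the first summand. Let $U$ be the union of the 2-handle and the ball, which is a solid torus with meridian $K$. We may take $a<1$, so that $I$ misses a straight meridian $\alpha$ of $V$. The arc $c\cap V$ is a pushoff of $I$, so it is a trivial arc that misses the meridian disk bounded by $\alpha$. The closing arc is parallel to an arc from $z$ to $w$ in the annulus $F-N(K)$, so it is a trivial arc in $U$ that misses the meridian disk bounded by $K$.

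Thus $(F,\alpha,K,z,w)$ is a doubly pointed Heegaard diagram for the summand. Both curves are straight, and they meet $p$ times. Taking $b<1$ instead gives the same conclusion for $W'$, with $q$ in place of $p$.
\end{proof}

\begin{rems}
Sliding $I$ toward the meridian is the isotopy that Dean uses to compute the word $w_{p,q,r,1}$ \cite[Lemma 3.2]{dean}. The exterior of the first summand is a genus two handlebody with a 2-handle attached along that word. Proposition \ref{p:simple} holds whether or not the word is primitive or Seifert-fibered.
\end{rems}

\begin{cor}\label{c:large}
There is an integer $M_0>2r^2$ such that $Y(N,M)$ is an L-space for all integers $N\ge pq$ and $|M|\ge M_0$. Moreover $\infty$ is interior to $\Ls(X_N)$ for each $N\ge pq$.
\end{cor}

\begin{proof}
By Proposition \ref{p:simple} and Theorem \ref{t:rr}(1), the slope $\infty$ is interior to $\Ls(X_{pq})$. This gives $M_0$ for $N=pq$.

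The manifold $Y(\infty,M)$ is a lens space of order $|M|$, and $H_1(Y(N,M))$ has order $|NM-r^2|$. Since $|M|>r^2$, we have
$$|(N+1)M-r^2|=|NM-r^2|+|M|.$$
So the first claim follows from (A) by induction on $N$.

By Theorem \ref{t:rr}(2), the set $\Ls(X_N)$ is an interval that misses $r^2/N$. It contains $M_0$ and $-M_0$, so it contains the arc between them that passes through $\infty$.
\end{proof}

In particular, $K\cup c$ is an L-space link in the sense of \cite{liu}.

\subsection{Calculating the Alexander polynomial}

Let $\Delta(t,x)$ be the Alexander polynomial of $K\cup c$. Recall that $\Delta_K(t)=(1-t)\sum_{n\in S}t^n$. By the Torres conditions \cite{torres}, we can normalize $\Delta$ so that
\begin{equation}\label{e:torres}
\Delta(t,1)=(1+t+\dots+t^{r-1})\Delta_K(t),\qquad \Delta(1,x)=1+x+\dots+x^{r-1}.
\end{equation}
These two specializations turn out to determine $\Delta$, now that $c$ is known to be Floer simple.

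\begin{pro}\label{p:alex}
With this normalization,
$$\frac{\Delta(t,x)}{1-t}=\sum_{i\ge0}\ \sum_{0\le k<f(i)}t^ix^k .$$
\end{pro}

\begin{proof}
Write the left side as $\sum_iP_i(x)t^i$, where each $P_i$ is a Laurent polynomial. By \eqref{e:torres} we have $P_i(1)=f(i)$. There is also a $B>0$ such that $P_i=0$ for $i\le-B$ and $P_i=1+x+\dots+x^{r-1}$ for $i\ge B$. It remains to identify $P_i$ when $|i|<B$.

Take $N\ge\max\{pq,2B\}$, and define $\phi$ on $H_1(X_N)$ by $\phi(t)=r$ and $\phi(x)=-N$. The core of the filling on $K$ is $t$, so \eqref{e:turaev} gives $\Tor(X_N)\doteq\sum_iP_i(x)t^i$.

Fix $i$ with $|i|<B$, and collect the terms of $(1-x^{-1})\sum_nP_n(x)t^n$ that lie in the coset $t^i\langle x\rangle$. They come from $n=i+mN$, and there is no contribution when $m<0$. Since $t^N=x^{-r}$, their sum is $t^i$ times
$$(1-x^{-1})P_i(x)+\sum_{m\ge1}(x^{r-1}-x^{-1})x^{-mr}=(1-x^{-1})P_i(x)+x^{-1}.$$
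By Corollary \ref{c:large} and Theorem \ref{t:rr}(1), this expression equals $\pm x^{e-1}$ for some integer $e$. As $x$ has infinite order, this is an identity of Laurent polynomials. Setting $x=1$ shows that the sign is positive. Hence $P_i=(x^e-1)/(x-1)$, and $e=P_i(1)=f(i)$.
\end{proof}

For example, when $(p,q,r)=(3,2,2)$ the proposition gives $\Delta=1+t^3x$, which is the polynomial of the closed braid $\sigma_1^3$ together with its axis. A different formula for the Alexander polynomials of the knots $K_s$ is given in \cite{ap:alex}.

\section{L-space Twisted Torus Knots and Surgeries}\label{s:class}

We now find the L-space fillings of $X_N$ for every $N\ge2g+r$. Large values of $N$ will detect the positive L-space surgeries on $K_s$, and the value $N=2g+r$ will detect the negative ones.

\subsection{The L-space slopes on the twisting circle}

First we extend Corollary \ref{c:large} to smaller $N$ by exchanging the roles of the two components.

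\begin{lem}\label{l:small}
For each integer $N\ge2g+r$, the set $\Ls(X_N)$ contains $\infty$ and at least one other slope.
\end{lem}

\begin{proof}
It contains $\infty$ by (B). Put $M=M_0$. We show that $Y(N,M)$ is an L-space.

Let $Z$ be the exterior of $K$ in $Y(\infty,M)$. Then $H_1(Z)=\langle t,x\mid t^rx^M=1\rangle$, and the rational longitude is $r^2/M<1$. Take $\phi(t)=M$ and $\phi(x)=-r$. By \eqref{e:turaev} we may normalize the torsion as
$$\Tor(Z)=\Delta(t,x)\,(1+x^{-1}+x^{-2}+\cdots).$$
Put $A=M(2g+r-1)$. By Proposition \ref{p:alex}, each monomial $t^ix^k$ of $\Delta$ has $0\le i\le2g+r-1$ and $0\le k<r$. So $-r^2<\phi\le A$ on these monomials, and $\phi>-r^2$ on the support of $\Tor(Z)$.

Suppose that $\phi(h)\ge A$. The coefficient of $h$ in $\Tor(Z)$ is then the sum of all the coefficients of $\Delta$ in the coset $h\langle x\rangle$. This is the sum of the coefficients of $\Delta(t,1)$ over one residue class modulo $r$, which by \eqref{e:torres} equals $\Delta_K(1)=1$. Thus $h$ is in the support. It follows that every critical class has $\phi<A+r^2$.

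On the other hand, consider a class with $\phi>0$ whose slope is finite and greater than $2g+r$. It consists of $m$ meridians and $n\ge1$ longitudes, with $m/n>2g+r$. Since $M>2r^2$, it has
$$\phi=mM-nr^2>M(2g+r)-r^2>A+r^2 .$$
So no slope in $(2g+r,\infty)$ is critical.

By Corollary \ref{c:large}, all large integers lie in $\Ls(Z)$. Corollary \ref{c:arc} now shows that $N\in\Ls(Z)$.
\end{proof}

\begin{pro}\label{p:slopes}
Let $N\ge2g+r$ be an integer, and let $\sigma\ne r^2/N$ be rational. Let $\epsilon=\pm1$ be the sign of $r^2/N-\sigma$. Then $Y(N,\sigma)$ is an L-space if and only if
$$\epsilon\,\bigl(f_N(i)-f_N(i+jr)+j\sigma\bigr)\le1\qquad\text{for all $i\in\Z$ and $j\ge1$.}$$
\end{pro}

\begin{proof}
Take $\phi(t)=r$ and $\phi(x)=-N$. By \eqref{e:turaev}, the series in Proposition \ref{p:alex} represents $\Tor(X_N)$. We begin by finding its support $\Sigma$.

Let $0\le i<N$. The terms of the series with exponent $i$ give $t^ix^k$ for $0\le k<f(i)$. For $m\ge1$ we have $f(i+mN)=r$ and $t^{i+mN}=t^ix^{-mr}$. So the terms with these exponents give each $t^ix^k$ with $k<0$ exactly once. Using the relation $t^Nx^r=1$ again, we conclude that for all integers $i$ and $k$,
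$$t^ix^k\in\Sigma\quad\Longleftrightarrow\quad k<f_N(i).$$

The class on $\partial X_N$ with $m$ meridians and $n$ longitudes has slope $m/n$ and represents $t^{nr}x^m$. It is therefore critical exactly when
\begin{equation}\label{e:crit}
nr^2>mN\quad\text{and}\quad m\ge f_N(i+nr)-f_N(i)+1\ \text{ for some $i$.}
\end{equation}
If $n=0$ these inequalities contradict each other, so $\infty$ is not critical. By Lemma \ref{l:small} we may apply Corollary \ref{c:arc} with $\sigma_0=\infty$. Note that the first inequality in \eqref{e:crit} says that $m/n<r^2/N$ when $n>0$, and that $m/n>r^2/N$ when $n<0$.

\medskip\noindent{\bf Case 1}\quad $\sigma<r^2/N$.

\noindent
The manifold $Y(N,\sigma)$ fails to be an L-space exactly when there is a critical slope in $(-\infty,\sigma)$. A critical class with such a slope has $n=j>0$. For given $i$ and $j$, the smallest $m$ allowed by the second inequality gives the smallest slope. So a critical slope exists in this arc if and only if $f_N(i+jr)-f_N(i)+1<j\sigma$ for some $i$ and some $j\ge1$. This is the negation of the stated condition with $\epsilon=1$.

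\medskip\noindent{\bf Case 2}\quad $\sigma>r^2/N$.

\noindent
Now we look for a critical slope in $(\sigma,\infty)$, so $n=-j<0$, and the smallest $m$ gives the largest slope. One exists if and only if $f_N(i)-f_N(i-jr)-1>j\sigma$ for some $i$ and some $j\ge1$. After replacing $i$ by $i+jr$, this is the negation of the stated condition with $\epsilon=-1$.
\end{proof}

\subsection{Positive surgeries}

\begin{thm}\label{t:pos}
The knot $T(p,q;r,s)$ is an L-space knot if and only if
\begin{equation}\label{e:pos}
s\,\bigl(f(i)-f(i+jr)\bigr)\le j+|s|\qquad\text{for all $i\in\Z$ and $j\ge1$.}
\end{equation}
\end{thm}

\begin{proof}
Both statements hold when $s=0$, so assume that $s\ne0$. By (B), the knot $K_s$ is an L-space knot if and only if $Y(N,-1/s)$ is an L-space for all large $N$.

Let $N\ge2g+r+2|s|r^2$, and apply Proposition \ref{p:slopes} with $\sigma=-1/s$. Here $\epsilon$ is the sign of $s$. Multiplying by $|s|$, we find that $Y(N,-1/s)$ is an L-space exactly when \eqref{e:pos} holds with $f_N$ in place of $f$. So it is enough to show that $f$ violates \eqref{e:pos} if and only if $f_N$ does. The two functions agree on the interval $[2g+r-1-N,\,N-1]$.

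Suppose that $f$ violates the inequality at $(i,j)$. Since $0\le f\le r$, we have $j<|s|r$. Since $f(i)\ne f(i+jr)$, we have $i+jr\ge0$ and $i<2g+r-1$. So $i$ and $i+jr$ both lie in the interval where $f=f_N$, and $f_N$ violates the inequality too.

Conversely, suppose that $f_N$ violates it at $(i,j)$. Consider the intervals
$$E_k=[kN-1,\ kN+2g+r-1],\qquad k\in\Z.$$
The function $f_N$ equals $kr$ between $E_{k-1}$ and $E_k$, and takes values in $[kr,(k+1)r]$ on $E_k$. So if $[i,i+jr]$ meets $m$ of these intervals, then $|f_N(i)-f_N(i+jr)|\le mr$. If $m\ge2$, then
$$jr\ge(m-1)(N-2g-r)\ge m|s|r^2 .$$
This gives $j\ge|s|mr$, which rules out a violation. Hence $m\le1$. After adding a multiple of $N$ to $i$, the interval $[i,i+jr]$ lies between $E_{-1}$ and $E_1$. There $f_N=f$, so $f$ violates the inequality.
\end{proof}

\subsection{Negative surgeries}

The unknot is covered by Theorem \ref{t:pos}. For the other twisted torus knots, we use $\tau$ to show that a single surgery slope decides the matter.

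\begin{thm}\label{t:neg}
Let $N=2g+r$, and suppose that $T(p,q;r,s)$ is non-trivial. Its mirror image is an L-space knot if and only if $N+sr^2<0$ and
\begin{equation}\label{e:neg}
s\,\bigl(f_N(i)-f_N(i+jr)\bigr)\ge j-|s|\qquad\text{for all $i\in\Z$ and $j\ge1$.}
\end{equation}
\end{thm}

\begin{proof}
Assume first that $N+sr^2<0$. Then $s<0$, and $\sigma=-1/s$ is less than $r^2/N$. By Proposition \ref{p:slopes}, condition \eqref{e:neg} holds if and only if $N+sr^2$ surgery on $K_s$ is an L-space. This proves that the conditions are sufficient.

Now suppose that the mirror image of $K_s$ is an L-space knot, of genus $g'\ge1$. By (B), $\tau(K_s)=-g'$ and $\tau(K)=g$. If $s\ge0$, then $K$ can be recovered from $K_s$ by changing positive crossings to negative ones. By (C) this would give $\tau(K_s)\ge g>0$. Hence $s<0$.

Thus $K$ is obtained from $K_s$ by adding $|s|$ right-handed full twists to $r$ coherent strands. By (C),
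$$2g+2g'\le|s|\,r(r-1).$$
It follows that
$$N+sr^2=2g+r-|s|r^2\le-2g'-(|s|-1)r<-(2g'-1).$$
So $N+sr^2$ is negative, and by (B) it is an L-space slope for $K_s$. By the first paragraph, \eqref{e:neg} holds.
\end{proof}

\begin{rems}
Both conditions are finite. In \eqref{e:pos}, the proof shows that only pairs with $j<|s|r$ and $-jr\le i<2g+r-1$ need to be checked. In \eqref{e:neg}, it suffices to take $0\le i<N$ and $1\le j\le N$. Indeed the inequality is periodic in $i$, and replacing $j$ by $j+N$ adds $|s|r^2$ to the left side and only $N$ to the right.
\end{rems}

\section{The range of L-space twists}\label{s:ex}

Here we fix $(p,q,r)$ and describe the set of $s$ for which $K_s$ is an L-space knot. For $j\ge1$, let $d_+(j)$ be the largest value of $f(i)-f(i+jr)$, and let $d_-(j)$ be the largest value of $f(i+jr)-f(i)$. Theorem \ref{t:pos} can be restated as follows.

\begin{cor}\label{c:interval}
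The knot $T(p,q;r,s)$ is an L-space knot if and only if $-s_-\le s\le s_+$, where
$$s_\pm=\min\left\{\left\lfloor\frac{j}{d_\pm(j)-1}\right\rfloor : j\ge1,\ d_\pm(j)\ge2\right\},$$
and the minimum of the empty set is $\infty$.
\end{cor}

When $r=2$ this has a simple meaning. The number $s_+$ is half of the least even distance from two consecutive elements of $S$ to two later consecutive non-elements. For $s_-$, the non-elements come first. In particular, $T(p,q;2,1)$ and $T(p,q;2,-1)$ are always L-space knots. Table \ref{tb:ex} gives a few values. The rows $(4,3,2)$, $(5,4,2)$ and $(7,6,3)$ illustrate the three alternatives in Vafaee's theorem.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l||c|c|}\hline
$(p,q,r)$ & $s_-$ & $s_+$\\ \hline\hline
$(3,2,2)$ & $2$ & $\infty$\\ \hline
$(4,3,2)$ & $1$ & $\infty$\\ \hline
$(5,4,2)$ & $1$ & $1$\\ \hline
$(7,6,3)$ & $0$ & $0$\\ \hline
$(7,5,2)$ & $3$ & $\infty$\\ \hline
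$(13,8,2)$ & $2$ & $2$\\ \hline
\end{tabular}
\end{center}
\medskip
\caption{$T(p,q;r,s)$ is an L-space knot exactly when $-s_-\le s\le s_+$}
\label{tb:ex}
\end{table}

\subsection{Values of $r$ near the semigroup}

Vafaee's cases $r=p-1$ and $r=p-2$, and Motegi's case $r=p+q$ with $s\ge0$, are all instances of one statement. It needs no congruence between $p$ and $q$.

\begin{cor}
Let $d$ be the distance from $r$ to the nearest element of $S$. If $d\le1$, then $T(p,q;r,s)$ is an L-space knot for every $s\ge0$. If $d=2$, then $T(p,q;r,1)$ is an L-space knot.
\end{cor}

\begin{proof}
Choose $n\in S$ with $|r-n|=d$, and let $e(i)$ be the number of elements of $S$ in $(i-n,i]$. Since $S+n\subset S$, the function $e$ is non-decreasing. The difference $f-e$ takes its values in $[0,d]$ if $r\ge n$, and in $[-d,0]$ if $r<n$. So $d_+(j)\le d$ for every $j$, and Corollary \ref{c:interval} applies.
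\end{proof}

\subsection{The knots $T(6k+1,4k;2,s)$}

In the range treated by Vafaee, $s_+$ is always $0$, $1$ or $\infty$. In general every value occurs.

\begin{cor}
Let $k\ge1$ and $s\ge0$. The knot $T(6k+1,4k;2,s)$ is an L-space knot if and only if $s\le k$.
\end{cor}

\begin{proof}
Put $p=6k+1$, and take residues modulo $4k$. An integer congruent to $bp$, with $0\le b<4k$, lies in $S$ exactly when it is at least $bp$. The residue of $bp$ is $2\beta$ when $b=2\beta$, and is $2k+1+2\beta$ when $b=2\beta+1$.

Consider the elements of $S$ that are less than $2kp$. Their residues lie in
$$R=\{0,2,\dots,2k-2\}\cup\{2k+1,2k+3,\dots,4k-1\},$$
and the residue $4k-1$ first occurs at $n=(2k-1)p$. So two consecutive elements of $S$ below $2kp$ have residues $4k-1$ and $0$, and the first such pair is $n,n+1$.

From $n$ onward, every integer with residue in $R$ belongs to $S$. So two consecutive non-elements beyond $n$ have residues $2k-1$ and $2k$. They lie below $2kp$, because $2kp$ is an element with residue $2k$.

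Hence the distance from two consecutive elements to two later consecutive non-elements is always congruent to $2k$ modulo $4k$. The distance $2k$ is attained, since $n+2k+1<2kp$. Therefore $s_+=k$.
\end{proof}

\begin{note}
The proof of Theorem \ref{t:pos} uses the torus knot only through Proposition \ref{p:simple} and the series $\Delta_K(t)/(1-t)=\sum_{n\in S}t^n$. Every L-space knot has such a series, for a set $S$ of non-negative integers that need not be a semigroup. The same criterion therefore holds for any L-space knot and any unknotted circle, with linking number $r>0$, that becomes Floer simple after a positive integral L-space surgery on the knot. Which circles around a Berge knot have this property? An answer would be a first step toward a similar classification for knots with more than one twist region.
\end{note}

\end{document}
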